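# How many MAP estimates does a posterior mean cost?

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a log-concave Bayesian model, the maximum-a-posteriori (MAP) estimate is the solution of a convex program, while the posterior mean is a high-dimensional integral. We show that the number of MAP computations needed to obtain the mean depends drastically on how they are posed. With an exact black-box MAP denoiser in dimension $n$, every algorithm needs $\Omega(n^{1/3}/\log n)$ adaptive rounds in the worst case, even to come within a small constant per coordinate of the optimal mean squared error. The same bound holds for sampling a convex body from its projection oracle. In contrast, $\mathrm{poly}(\varepsilon^{-1},\log\kappa)$ MAP problems, posed for a few copies of the model in a metric built from its Hessians, give the posterior mean and a posterior sample with error $\varepsilon$ per coordinate. Here $\kappa$ is the condition number, and the bound is independent of the dimension.

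## 1. Introduction

Burger and Lucka [2] and Pereyra [1] showed that, in log-concave models, the MAP estimator is a Bayes estimator for a Bregman loss. Pereyra derived this loss from the Hessian metric of the negative log-posterior. Their work responds to a practical situation. The posterior mean minimises the mean squared error, but imaging relies on MAP because convex optimisation is cheap. A change of loss does not settle the underlying question:

> Can the accuracy of the posterior mean be obtained from a few MAP computations?

We prove that the answer is no for black-box MAP denoisers, and yes for MAP problems adapted to the Hessian geometry of the model.

Throughout, $B$ is the Euclidean unit ball, $Z$ is a standard Gaussian vector, $P_K$ is the Euclidean projection onto $K$, and $|y|_A^2=\langle y,Ay\rangle$. The letters $c,C$ denote positive universal constants.

### 1.1 Black-box MAP denoisers do not suffice

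Let $X\in\mathbb R^n$ have density proportional to $e^{-\psi}$, where $\psi$ is convex and $\min\psi=0$. We observe $Y=X+Z$, and write $\mathrm{mmse}=\mathbb E|X-\mathbb E[X|Y]|^2$.

The *MAP oracle* takes any $z\in\mathbb R^n$ and any noise variance $t>0$, and returns
$$\operatorname{prox}_{t\psi}(z)=\arg\min_x\ \psi(x)+|x-z|^2/2t .$$
For smooth priors it also returns $\psi(z)$ and $\nabla\psi(z)$. For the uniform prior on a convex body $\mathcal K$, it returns $P_{\mathcal K}z$.

Call a randomised algorithm *fast* if it accesses the prior only through this oracle, in at most $c_0n^{1/3}/\log n$ adaptive rounds of at most $n^{100}$ queries each. Here $c_0$ is a small universal constant. All other computation is free.

**Theorem 1.** Let $n$ be large and fix a fast algorithm. Each statement below holds for the uniform prior on some convex body with $n^{-4}B\subset\mathcal K\subset nB$.

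- **(a)** If it estimates $X$ from $Y$, then $\mathbb E|\hat X-X|^2\ge \mathrm{mmse}+cn$.
- **(b)** If it estimates $X$ from $Y$, then $\mathbb E|\hat X-X|^2\ge cn^2\cdot\mathrm{mmse}$.
- **(c)** If it receives no data and outputs a point, the law of that point has total variation distance $1-o(1)$ from the prior.
- **(d)** If it receives no data and estimates $\log\operatorname{vol}\mathcal K$, its error exceeds $cn$ with probability at least $1/2-o(1)$.

Statement (a) also holds for some smooth log-concave prior with $n^{16}$-Lipschitz $\nabla\psi$.

The errors in (a) and (b) have the largest possible order. For (a), the estimator $\hat X=Y$ has risk $n$. For (b), a single MAP call always gives
$$\mathbb E|\hat X_{\rm MAP}-X|^2\le (n+1)^2\,\mathrm{mmse}.$$
This is a classical unimodality argument (cf. [21]). Place the posterior mode at $0$. The posterior is a mixture of uniform laws on convex sets containing $0$, so it is the law of $X=\zeta^{1/n}X'$ with $\zeta$ uniform on $[0,1]$ and independent of $X'$. Comparing first and second moments gives $|\mathbb EX|^2\le\frac{n(n+2)}{(n+1)^2}\mathbb E|X|^2$, which is the claim.

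Thus no fast algorithm improves the worst-case risk ratio of MAP by more than a constant factor.

### 1.2 MAP problems in the Hessian geometry suffice

Write $\mathcal Z(F)=\int e^{-F}$, and let $\nu_F$ be the law with density $e^{-F}/\mathcal Z(F)$. Let $\mathcal F_\kappa$ be the class of $1$-strongly convex functions with $\kappa$-Lipschitz gradient. The posterior is now $\nu_\phi$, with $\phi\in\mathcal F_\kappa$.

For $\mathbf x=(x_1,\dots,x_L)\in(\mathbb R^n)^L$, put $\Phi(\mathbf x)=\sum_j\phi(x_j)$. Let $P$ be the orthogonal projection onto $U=\{\mathbf x:\sum_jx_j=0\}$. For $y\in U$ and a positive definite $A$ on $U$, consider
$$\mathbf x_A(y)=\arg\min_{\mathbf x}\ \Phi(\mathbf x)+\tfrac12|P\mathbf x-y|_A^2. \tag{1}$$
This is the MAP problem for $L$ independent copies of the model, given a Gaussian observation of their differences.

**Theorem 2.** Let $0<\varepsilon<1$ and $L=\lceil C\varepsilon^{-1}\log^2(2\kappa/\varepsilon)\rceil$. There is an explicit randomised algorithm that solves at most $2L^{21}$ problems of the form (1), evaluates $\nabla^2\phi$ at most $L^4$ times, and otherwise performs only linear algebra. For every $n$ and every $\phi\in\mathcal F_\kappa$, it returns $\hat X$ and $\hat\mu$ with
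$$\mathrm{KL}(\operatorname{law}\hat X\,\|\,\nu_\phi)\le\varepsilon n,\qquad \mathbb E\Big|\hat\mu-\int x\,d\nu_\phi\Big|^2\le\varepsilon n .$$

The smooth priors of Theorem 1 have posterior potentials in $\mathcal F_\kappa$ with $\kappa=1+n^{16}$. So, on the same models, risk $\mathrm{mmse}+\varepsilon n$ for a small fixed $\varepsilon$ costs polynomially many denoiser calls but only polylogarithmically many problems (1).

**Nonsmooth models.** The KL guarantee extends to models such as total-variation and $\ell_1$ regularisation. Suppose $\phi=f+g$ with both terms convex, $\nabla f$ is $\beta$-Lipschitz, $g$ is $G$-Lipschitz, and $\int|x|^2d\nu_\phi\le D^2$. Form $\tilde\phi$ by replacing $g$ with its Moreau envelope of parameter $\varepsilon/G^2$ and adding $\varepsilon|x|^2/2D^2$. Then $\phi\le\tilde\phi+\varepsilon/2$, and Jensen's inequality gives $\mathcal Z(\tilde\phi)\ge e^{-\varepsilon/2}\mathcal Z(\phi)$. Hence
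$$\mathrm{KL}(\cdot\,\|\nu_\phi)\le \mathrm{KL}(\cdot\,\|\nu_{\tilde\phi})+\varepsilon.$$
After rescaling, Theorem 2 applies to $\tilde\phi$ with $\kappa=1+(\beta+G^2/\varepsilon)D^2/\varepsilon$.

**Scope.** Theorem 2 gives accuracy per coordinate, not in total variation. It counts exactly solved convex programs, whose matrices $A$ may be dense, and it is not proposed as a practical method. I do not claim that the exponents $1/3$ and $21$ are optimal.

### 1.3 Previous results

*MAP and the mean.* In certain models the posterior mean is a MAP estimate for a different penalty [3, 4]. This gives no general way to compute that penalty. Perturbed MAP problems sample Gaussian models exactly [5].

*Upper bounds.* Proximal and projected Langevin methods [6, 7] have polynomial guarantees. The accuracy of Theorem 2 is reached with $O(\kappa/\varepsilon^2)$ gradient queries for sampling from the mode [8]. In total variation, $n^{o(1)}$ gradient queries suffice when $\kappa=2$ [9], and $\kappa(n+\kappa)^{o(1)}$ suffice in general [10]. From a warm start, $\tilde O(\kappa^{1/2}n^{1/4})$ suffice [11]. Rounding makes the dependence on conditioning logarithmic, at a cost polynomial in $n$; see [12]. These results use weaker oracles than (1). I know of no earlier reduction to convex optimisation that avoids a polynomial dependence on both $n$ and $\kappa$.

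*Lower bounds.* Polynomial lower bounds are known for ill-conditioned Gaussians with gradient queries [13, 14], and for convex bodies with membership queries [15]. In those models optimisation is itself polynomially expensive. For a class on which MAP problems are cheap, the best bound I know is $\exp(\Omega(\log^{1/3}n))$ gradient queries at $\kappa=2$, due to Zhou and Suzuki [16]. To my knowledge, Theorem 1 is the first polynomial lower bound for sampling or mean computation with an exact proximal or projection oracle.

*Borrowed ideas.* Revealing one hidden object per round goes back to Nemirovski [17]. The potentials $\log\det A$ and $\operatorname{tr}A^{1/2}$ come from online optimisation [18, 19]. Running Langevin dynamics on a Moreau envelope is the idea of [6].

## 2. Proof of Theorem 1

A suitably dilated ball in a random low-dimensional subspace has almost the same support function as $B$ in any fixed direction, but it has no volume. Dually, a random cylinder looks like $B$ at any fixed point, but it hardly restricts volume.

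We build a body from two blocks of variables at very different scales, and interleave true balls with both kinds of imitation. A Euclidean projection can resolve only one of the two scales. Each query is therefore misled by one of the two imitations.

### 2.1 The construction

For large $m$ and a small constant $c_1$, set
$$k=\Big\lfloor \frac{c_1m^{1/3}}{\log m}\Big\rfloor,\quad \gamma=\frac1{200k},\quad r=\lceil\gamma^{-2}\log^2m\rceil,\quad R=\sqrt{\frac mr},\quad \delta=\frac{\gamma^2}{20R^3}.$$
Then $kr\le Cc_1^3m/\log m$, $R\ge1$, and $\delta\ge m^{-3/2}$. Put
$$\alpha_i=(1+4\gamma)^{-(2i-2)},\qquad \beta_i=(1+4\gamma)^{-(2i-1)},$$
so that $1=\alpha_1>\beta_1>\alpha_2>\dots>\beta_k>0.96$.

Let $E_1,\dots,E_k$ be independent uniformly random $r$-dimensional subspaces of $\mathbb R^m$. Define
$$N_i(x)=R|P_{E_i}x|,\qquad Q_i=R(B\cap E_i).$$
The seminorm $N_i$ is $R$-Lipschitz and is the support function of $Q_i$.

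Call $x$ *$i$-typical* if $\big|N_i(x)-|x|\big|\le\gamma|x|$. By the Johnson–Lindenstrauss concentration bound, a fixed $x$ fails to be $i$-typical with probability at most $2e^{-c\gamma^2r}\le2e^{-c\log^2m}$. We need the following consequence:
$$x\ne0\text{ is $i$-typical and }|x'-x|\le\gamma|x|/R\quad\Longrightarrow\quad \alpha_iN_i(x')>\beta_i|x'|. \tag{2}$$
Indeed, $N_i(x')\ge(1-2\gamma)|x|$ and $|x'|\le(1+\gamma)|x|$, while $(1+4\gamma)(1-2\gamma)>1+\gamma$.

For $\ell\le k$, let $K_\ell$ be the set of points $(a,\delta b)\in\mathbb R^m\times\mathbb R^m$ for which there are weights $\lambda,\xi\in\mathbb R_+^\ell$ with
$$\sum_j(\lambda_j+\xi_j)\le0.9,\qquad b\in\sum_j\big(\lambda_j\beta_jB+\xi_j\alpha_jQ_j\big),$$
such that for every $i\le\ell$,
$$(F_i):\quad \alpha_iN_i(a)+\sum_j\lambda_j+\sum_{j>i}\xi_j\le1,$$
$$(T_i):\quad \beta_i|a|+\sum_{j\le i}\lambda_j\le1 .$$
Define $K$ in the same way as $K_k$, but **omit the last constraint $(T_k)$**.

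The constraints are jointly convex in $(a,b,\lambda,\xi)$, so these sets are compact and convex. On all of them $|b|\le R$, and $K\subset2B$.

Let $E=E_1+\dots+E_k$, and write $x=x_E+x_\perp$ for the corresponding orthogonal decomposition. Define the seminorm
$$q(a,\delta b)=|a|+|b_\perp|.$$
Since $|b_\perp|\le\sum_j\lambda_j$, constraint $(T_\ell)$ gives $q\le1.1$ on $K_\ell$. On $K$ we have $q\le 1/\beta_1+0.9\le2$.

We will show that a fast algorithm sees only points with $q\le1.1$, whereas almost all of $K$ has $q>1.7$.

### 2.2 One round reveals one level

**Lemma 3.** Fix $2\le\ell<k$, the subspaces $E_1,\dots,E_{\ell-1}$, and a query $z=(z_1,z_2)$. With probability at least $1-e^{-c\log^2m}$ over the remaining subspaces, $P_Kz=P_{K_\ell}z$.

*Proof.* Let $(a,\delta b)=P_{K_\ell}z$, with weights $\lambda,\xi$, and put $w=z_2-\delta b$. Let $a^0$ be the projection of $z_1$ onto
$$S=\{x:\ \beta_1|x|\le1,\ \ \alpha_iN_i(x)\le1\text{ for all }i<\ell\}.$$
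The vectors $z_2,a^0$ do not depend on $E_\ell$, and $a,w$ do not depend on $E_j$ for $j>\ell$. So, with the stated probability, $z_2,a^0$ are $\ell$-typical and $a,w$ are $j$-typical for all $j>\ell$. Assume this. In particular,
$$\alpha_jN_j(a)\le\beta_\ell|a|,\qquad \alpha_jN_j(w)\le\beta_\ell|w|\qquad(j>\ell). \tag{3}$$

*Step 1. At least one of the following holds:*

- (I) $\alpha_\ell N_\ell(w)\ge\beta_\ell|w|$.
- (II) The inequality $(T_\ell)$ is strict at $(a,\lambda)$.

If $|z_2|\ge\delta R^2/\gamma$, then $|w-z_2|\le\delta R\le\gamma|z_2|/R$, and (2) gives (I).

Otherwise $|z_2|<\delta R^2/\gamma=\gamma/(20R)$. Typicality gives $\alpha_\ell N_\ell(a^0)\le\beta_1|a^0|\le1$, so $(a^0,0)\in K_\ell$. Also $a\in S$. The two projection properties give
$$|a^0-z_1|^2+|a-a^0|^2\le|a-z_1|^2\le|a^0-z_1|^2+|z_2|^2 .$$
Hence $|a-a^0|\le\gamma/(20R)$. Suppose $(T_\ell)$ is tight. Then $|a|\ge0.1$, so $|a^0|\ge1/20$, and (2) gives $\alpha_\ell N_\ell(a)>\beta_\ell|a|$. This violates $(F_\ell)$. So (II) holds.

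*Step 2. The point $(a,\delta b)$ lies in $K$.* Extend $\lambda,\xi$ by zeros. For $i>\ell$, both $(T_i)$ and $(F_i)$ follow from $(T_\ell)$ and (3).

*Step 3. It is the projection onto $K$.* The affine function
$$\mathcal L(a',b')=\langle z_1-a,a'-a\rangle+\delta\langle w,b'-b\rangle$$
is nonpositive on $K_\ell$. We must show that it is nonpositive on $K$.

Suppose $\mathcal L(a',b')>0$ at a point of $K$ with weights $\lambda',\xi'$. Let $s=\sum_{j>\ell}(\lambda'_j+\xi'_j)$. By (3), the summands of $b'$ with $j>\ell$ contribute at most $s\beta_\ell|w|$ to $\langle w,b'\rangle$. Delete these summands and their weights, and replace them as follows.

- In case (I), increase $\xi'_\ell$ by $s$, and add to $b'$ a maximiser of $\langle w,\cdot\rangle$ on $s\alpha_\ell Q_\ell$.
- In case (II), increase $\lambda'_\ell$ by $s$, and add to $b'$ a maximiser of $\langle w,\cdot\rangle$ on $s\beta_\ell B$.

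In both cases $\mathcal L$ does not decrease and the total weight is unchanged. Each $(F_i)$ with $i\le\ell$ still holds, because every deleted weight had coefficient $1$ in it. Each $(T_i)$ with $i<\ell$ is unchanged.

In case (I), $(T_\ell)$ is unchanged too, so the new point lies in $K_\ell$. In case (II), a small enough step from $(a,b,\lambda,\xi)$ towards the new point satisfies $(T_\ell)$ as well as all the other constraints. Either way we obtain a point of $K_\ell$ with $\mathcal L>0$, a contradiction. ∎

**Corollary 4.** Suppose an algorithm has input independent of $(E_i)$ and makes at most $k-2$ rounds of polynomially many queries to $P_K$. With probability $1-o(1)$, every answer satisfies $q\le1.1$.

*Proof.* Consider an auxiliary run in which round $t$ is answered by $P_{K_{t+1}}$. Its queries in round $t$ depend only on the input, the random seed, and $E_1,\dots,E_t$. By Lemma 3 and a union bound, all its answers agree with those of $P_K$ with probability $1-o(1)$. On that event it coincides with the true run. ∎

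### 2.3 The volume lies elsewhere

**Lemma 5.** Let $f(s)=\operatorname{vol}(K\cap\{q\le s\})$. For every choice of the subspaces, $f(1.7)\le e^{-m/10}\operatorname{vol}K$. Moreover, $(\log f)'\ge m/3$ almost everywhere on $(0,1.7)$.

*Proof.* We compare volumes in the coordinates $(a,b)$. Taking $\lambda_k=0.9$ and all other weights zero shows that $K$ contains the set
$$|a_E|\le0.1/R,\quad |b_E|\le0.1,\quad |a_\perp|\le0.99,\quad |b_\perp|\le0.84 .$$
This is where the omission of $(T_k)$ is used. On the other hand, $K\cap\{q\le1.7\}$ is contained in
$$|a_E|\le2,\quad |b_E|\le R,\quad |a_\perp|+|b_\perp|\le1.7 .$$
In $\mathbb R^j\times\mathbb R^j$, the set $\{|a|+|b|\le s\}$ has volume
$$\frac{s^{2j}}{\binom{2j}{j}}\operatorname{vol}_j(B)^2\le(2j+1)(s^2/4)^j\operatorname{vol}_j(B)^2.$$
With $D=\dim E\le kr$, we obtain
$$\frac{f(1.7)}{\operatorname{vol}K}\le(2m+1)(200R^2)^D\Big(\frac{0.7225}{0.8316}\Big)^{m-D}\le e^{-m/10},$$
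provided $c_1$ is small enough. Finally, $f$ is log-concave by Prékopa's theorem, and $f(2)=\operatorname{vol}K$. This gives the bound on the derivative. ∎

### 2.4 From hidden volume to estimation error

Choose $c_0$ so that a fast algorithm has at most $k-2$ rounds whenever $n/4\le m\le n$.

**Proof of (d).** Take $m=\lfloor n/2\rfloor$, and multiply the bodies by $[-1,1]$ if $n$ is odd. By Corollary 4, the runs on $K$ and on $K\cap\{q\le1.1\}$ coincide with probability $1-o(1)$. By Lemma 5, the log-volumes differ by at least $m/10$. Both bodies contain $\{|a|\le0.1/R,\ |b|\le0.8\}$, and hence contain $n^{-2}B$. ∎

For the other parts we add $p$ coordinates. Let $\theta$ be a uniformly random unit vector in $\mathbb R^p$, independent of $(E_i)$. Write $\tau=\langle u,\theta\rangle/\sqrt p$, and define
$$\mathcal K_\theta=\{(u,n^{-2}v):\ |u|\le\sqrt p,\ \ v\in K,\ \ q(v)\le1.4+0.3\tau\}.$$
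This convex body lies between $n^{-4}B$ and $nB$. It is contained in
$$\mathcal K_+=\sqrt p\,B\times n^{-2}K,$$
which does not depend on $\theta$. If a projection onto $\mathcal K_+$ has $q(v)\le1.1$, then it lies in $\mathcal K_\theta$ and so is also the projection onto $\mathcal K_\theta$.

Let $X=(u,n^{-2}v)$ be uniform on $\mathcal K_\theta$. The density of $\tau$ is proportional to $(1-\tau^2)^{(p-1)/2}f(1.4+0.3\tau)$. We use two choices of dimensions.

- **For (a) and (c),** take $m=\lfloor n/3\rfloor$ and $p=n-2m$. By Lemma 5, the log-density of $\tau$ has slope at least $m/25$ on $(-1,0.05)$. Shifting by $0.01$ gives
$$\mathbb P(\tau\le0.04)\le e^{-m/2500}. \tag{4}$$
- **For (b),** take $p=1$ and $m=\lfloor(n-1)/2\rfloor$, and multiply the bodies by $[-n^{-2},n^{-2}]$ if $n$ is even. The log-density of $\tau$ has slope at least $m/10$ throughout $(-1,1)$, so
$$\mathbb E(1-\tau)^2\le200/m^2. \tag{5}$$

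Let $\hat X$ be the output of the algorithm with the oracle for $\mathcal K_\theta$. Let $\tilde X$ be its output with the same data and seed, but with the oracle for $\mathcal K_+$. We claim that
$$\mathbb P(\hat X=\tilde X)=1-o(1). \tag{6}$$
Without data, this follows from Corollary 4. With data, it suffices to show that $Y$ is nearly independent of $(E_i)$.

In both cases $\mathbb E(\sqrt p-|u|)=o(1)$. For (b) this follows from (5). For (a), given $(\theta,\tau,v)$, the part of $u$ orthogonal to $\theta$ is uniform in a $(p-1)$-dimensional ball. Hence $\mathbb E(p-|u|^2)\le2$.

Replacing $Y$ by $(\sqrt p\,u/|u|,0)+Z$ therefore changes the joint law with $(E_i)$ by $o(1)$ in total variation. The replacement is independent of $(E_i)$, because $\theta$ is uniform. This proves (6).

It now suffices to prove each lower bound on average over $\theta$ and $(E_i)$.

**Proof of (c).** Here $\tilde X$ is independent of $\theta$. So it lies in $\{|u|\le\sqrt p,\ \tau>0.04\}$ with probability $o(1)$. Compare with (4) and use (6). ∎

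**Proof of (b).** By (5), every instance has $\mathrm{mmse}\le\mathbb E|X-(\theta,0)|^2\le C/n^2$. Up to $o(1)$ in total variation, the data are $(\theta,0)+Z$. Any guess of $\theta\in\{\pm1\}$ from these data and $(E_i)$ is wrong with probability at least $\mathbb P(Z_1>1)>0.15$. By (5) and (6), with probability at least $0.15-o(1)$ we have both $\theta\hat X_1\le0$ and $\theta X_1\ge1/2$. So the risk is at least $c$. ∎

**Proof of (a).** Let $\mu=\mathbb E[X\mid Y,\theta,(E_i)]$ be the posterior mean. The excess risk is $\mathbb E|\hat X-\mu|^2$. A subscript $u$ will denote the first $p$ coordinates. Let $\chi$ be the component of $\mu_u$ orthogonal to $Y_u$.

By the tower property and the rotation invariance of the noise,
$$\mathbb E\langle\chi,\theta\rangle=\mathbb E\langle P_{Y_u^\perp}u,\theta\rangle=\mathbb E\big[g(u)\langle u,\theta\rangle\big],\qquad g(u)=\mathbb E[\sin^2\angle(u,Y_u)\mid u].$$
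Since $|u|\le\sqrt p$, we have $1/3\le g(u)\le1$ for large $p$. So (4) gives $\mathbb E|\chi|\ge0.01\sqrt p$. As $|\chi|\le\sqrt p$, it follows that
$$\mathbb P(|\chi|\ge0.005\sqrt p)\ge0.005.$$

Now condition on $Y$, $(E_i)$ and the seed, which fixes $\tilde X$. Consider the orthogonal map of $\mathbb R^p$ that fixes $Y_u$ and negates its orthogonal complement. Applied to $\theta$, it preserves the conditional law and changes $\chi$ to $-\chi$.

Hence, even given $|\chi|$, we have $\langle\chi,\tilde X_u\rangle\le0$ with probability at least $1/2$. On that event $|\tilde X-\mu|\ge|\chi|$. By (6), $|\hat X-\mu|\ge0.005\sqrt p$ with probability at least $0.0025-o(1)$. ∎

**Smooth priors.** Put $\psi=\frac12n^{16}\operatorname{dist}(\cdot,\mathcal K)^2$. Its value, gradient and proximal map at $z$ are explicit functions of $z$ and $P_{\mathcal K}z$. So a fast algorithm for $\psi$ is also a fast algorithm for $\mathcal K$, and (a) supplies a hard body $\mathcal K$.

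Write $e^{-\psi(x)}=\mathbb P(x\in\mathcal K+\varrho B)$, where $n^8\varrho$ has the standard Rayleigh law. Since $\mathcal K+\varrho B\subset(1+n^4\varrho)\mathcal K$,
$$\frac1{\operatorname{vol}\mathcal K}\int_{\mathcal K^c}(n+|x|)^2e^{-\psi}\,dx\le\mathbb E\big[(2n+\varrho)^2(e^{n^5\varrho}-1)\big]=O(1/n).$$
The smooth prior is thus a mixture giving weight $1-O(n^{-3})$ to the uniform prior. The risk of the algorithm is at least this factor times its risk under the uniform prior.

The posterior mean for the uniform prior takes values in $nB$. Using it as an estimator shows that smoothing increases the mmse by at most $O(1/n)$. Since $\mathrm{mmse}\le n$, statement (a) persists. This completes the proof of Theorem 1. ∎

## 3. Proof of Theorem 2

### 3.1 Tools

Write $h$ for differential entropy and $J$ for Fisher information. We use the identity
$$\mathrm{KL}(\operatorname{law}X\,\|\,\nu_F)=\mathbb EF(X)-h(X)+\log\mathcal Z(F)\ge0. \tag{7}$$
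We also use de Bruijn's identity, the Poincaré and Talagrand inequalities for strongly log-concave laws, and the following three results in $\mathbb R^d$.

**(A) The $\ell$-position** (Lewis, Figiel–Tomczak-Jaegermann, Pisier; [20, Chapters 2–3]). Let $\Omega'$ be a symmetric convex body with $\rho B\subset\Omega'\subset\sqrt\kappa\rho B$. There is an invertible linear map $S$ with
$$\mathbb E\|SZ\|_{\Omega'}^2\le1,\qquad \mathbb E\sup_{x\in S^{-1}\Omega'}\langle x,Z\rangle\le Cd\log(2\kappa).$$

**(B) Sudakov's inequality** [20, Chapter 5]. If $\mathbb E\sup_{x\in\Omega}\langle x,Z\rangle\le w$, then $\Omega$ is covered by at most $\exp(Cw^2/\rho^2)$ balls of radius $\rho$.

**(C) Langevin iteration** (sum [8, Proposition 2] and use convexity of KL). Let $F$ be convex with $\beta$-Lipschitz gradient and $\mathcal Z(F)<\infty$, and let $0<\eta\le1/\beta$. Iterate $x\leftarrow x-\eta\nabla F(x)+\sqrt{2\eta}Z$ from $0$, with fresh Gaussians, for a uniformly random number of steps in $\{1,\dots,N\}$. The law of the result has KL divergence from $\nu_F$ at most
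$$\frac1{2\eta N}\int|x|^2d\nu_F+\eta\beta d.$$

### 3.2 The algorithm

Normalise $\min\phi=0$. Put $d=\dim U=(L-1)n$ and $\Lambda=\log(\kappa L)$. By choosing the constant in $L$ large, we may assume that $\Lambda^2/L$ is at most any prescribed constant times $\varepsilon$.

On $U$, define
$$V(y)=\min\{\Phi(\mathbf x):P\mathbf x=y\},\qquad V_A(y)=\min_{y'\in U}\ V(y')+\tfrac12|y-y'|_A^2 .$$
Thus $V_A(y)$ is the optimal value of (1). The convex conjugates are $V^*=\Phi^*|_U$ and $V_A^*=V^*+\frac12|\cdot|^2_{A^{-1}}$. It follows that $V\in\mathcal F_\kappa$ and
$$\nabla V_A(y)=A\big(y-P\mathbf x_A(y)\big),\qquad \nabla^2V_A(y)=\Big(A^{-1}+P\,\nabla^2\Phi(\mathbf x_A(y))^{-1}P\Big)^{-1},$$
with the outer inverse taken on $U$.

The Hessians here exist for almost every $y$. Indeed, $y\mapsto p=\nabla V_A(y)$ is bi-Lipschitz, $p\mapsto p_j$ is a linear surjection, and $x_j=\nabla\phi^*(p_j)$ with $\nabla\phi^*$ bi-Lipschitz. So $x_j$ avoids any given null set for almost every $y$.

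We have $0\le V_A\le V$, and $\nabla^2V_A$ is bounded above by both $A$ and $\kappa I$.

The purpose of the copies is to centre the problem. Putting all copies at the mode shows that $V(0)=0=\min V$. Moreover, $V$ is invariant under the cyclic shift $\sigma$ of the copies, and
$$\sum_{j=0}^{L-1}\sigma^j=0\quad\text{on }U. \tag{8}$$
In particular, both the mode and the mean of $\nu_V$ are $0$.

**Algorithm.**

1. *Learn a metric.* Set $A_0=I$ and $T=L^3$. For $0\le t<T$, draw $y_t\sim N(0,L^2A_t^{-1})$ and set
$$H_t=\nabla^2V_{A_t}(y_t),\qquad A_{t+1}=A_t+H_t.$$
Let $A=A_t$ for a uniformly random $t\in\{0,\dots,T-1\}$.
2. *Sample a surrogate.* Put $W(y)=V_A(y)+|y|_A^2/(2L^{19})$. In coordinates orthonormal for $A$, run (C) on $W$ with $\eta=1/L$ and $N=L^{21}$. Call the result $Y$.
3. *Lift.* Set $\mathbf X=\mathbf x_A(Y)+\kappa^{-1/2}G$, where $G$ is a standard Gaussian on $U^\perp$. Return a uniformly random one of the $L$ components of $\mathbf X$ as $\hat X$, and their average as $\hat\mu$.

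This solves at most $L^3+L^{21}+1$ problems (1) and uses $L^4$ Hessians of $\phi$. Note that
$$I\preceq A_t\preceq(1+T\kappa)I. \tag{9}$$

The surrogate $W$ differs from $V$ by a smoothing and by a quadratic confinement. We show that $A$ is large enough for the smoothing to be harmless, and small enough for the confinement to be harmless.

### 3.3 The metric is large enough

**Lemma 6.** Let $e(A)=\mathbb E_ZV_A(LA^{-1/2}Z)$. Then $\mathbb Ee(A)\le d$.

*Proof.* By convexity, $V_{A_t}(y)\le\langle y,\nabla V_{A_t}(y)\rangle$. Gaussian integration by parts then gives
$$e(A_t)\le L^2\,\mathbb E[\operatorname{tr}(A_t^{-1}H_t)\mid A_t].$$
The eigenvalues of $A_t^{-1}H_t$ lie in $[0,1]$, where $x\le2\log(1+x)$. So, by (9),
$$\sum_{t<T}\operatorname{tr}(A_t^{-1}H_t)\le2\log\det A_T\le8d\Lambda .$$
Averaging over $t$ gives $\mathbb Ee(A)\le8d\Lambda/L\le d$. ∎

**Lemma 7.** For every $A\succeq I$,
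$$\log\frac{\mathcal Z(V_{A/4})}{\mathcal Z(V)}\le C\,(d+e(A))\frac\Lambda L .$$

*Proof.* Use coordinates orthonormal for $A$. In these coordinates $\nabla V$ is still $\kappa$-Lipschitz. Write $V^s=V_{A/s}$, and let $J_s$ be the Fisher information of $\nu_{V^s}$. Since $\partial_sV^s=-\frac12|\nabla V^s|^2$,
$$\frac d{ds}\log\mathcal Z(V^s)=\tfrac12J_s,\qquad J_s=\int\operatorname{tr}\nabla^2V^s\,d\nu_{V^s}\le\kappa d. \tag{10}$$

Fix $0<s\le4$, and put
$$F(x)=V^s(\sqrt s\,x)=\min_y\ V(\sqrt s\,y)+\tfrac12|x-y|^2.$$
Then $F\ge0$ and $0\preceq\nabla^2F\preceq I$. Since $V$ increases along rays, $F(x)\le V^1(2x)$. Hence $\mathbb EF(LZ/2)\le e(A)$.

Let $X\sim\nu_F$ be independent of $Z$, so that $J(X)=sJ_s$. Apply (7) and the convexity of $F$ to
$$\tfrac L{L+1}\big(X+Z/2\big)=\tfrac L{L+1}X+\tfrac1{L+1}\cdot\tfrac{LZ}2 .$$
This gives
$$h(X+Z/2)-d\log(1+1/L)\le \mathbb EF(X)+\frac{e(A)}L+\log\mathcal Z(F)=h(X)+\frac{e(A)}L .$$
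Fisher information decreases along the heat flow, so de Bruijn's identity yields
$$\tfrac18J(X+Z/2)\le h(X+Z/2)-h(X)\le(d+e(A))/L .$$

The score of $X+Z/2$ is $-\mathbb E[\nabla F(X)\mid X+Z/2]$. The conditional law of $X$ is $4$-strongly log-concave, so the Poincaré inequality gives
$$J(X)-J(X+Z/2)\le\tfrac14\mathbb E\|\nabla^2F(X)\|_{\rm HS}^2\le\tfrac14\mathbb E\operatorname{tr}\nabla^2F(X)=\tfrac14J(X).$$
Therefore $J_s\le11(d+e(A))/(Ls)$. Integrate (10) over $(0,4]$, using this bound for $s\ge1/(\kappa L)$ and the bound $\kappa d$ for smaller $s$. ∎

### 3.4 The metric is small enough

**Lemma 8.** We have $\ \mathbb E\log\dfrac{\mathcal Z(V)}{\mathcal Z(W)}\le Cd\,\dfrac\Lambda L$.

*Proof.* Let $\Omega=\{V\le2d\}$. Convexity and integration by parts give $\int V\,d\nu_V\le\int\langle y,\nabla V\rangle\,d\nu_V=d$, which is the error bound of [1]. So $\nu_V(\Omega)\ge1/2$. Also,
$$2\sqrt{d/\kappa}\,B\subset\Omega\subset2\sqrt d\,B.$$
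By (8), $-\Omega\subset(L-1)\Omega$. Hence $\Omega'=\operatorname{conv}(\Omega\cup-\Omega)$ is contained in $L\Omega$.

Let $S$ be given by (A) for $\Omega'$. This map is used only in the analysis. Put $M_t=S^\top A_tS$ and $M=S^\top AS$.

*Step 1. We show that $\mathbb E\operatorname{tr}M^{1/2}\le L^5d$.* By concavity of the trace of the square root,
$$\operatorname{tr}M_{t+1}^{1/2}\le\operatorname{tr}M_t^{1/2}+\tfrac12\operatorname{tr}\big(M_t^{-1/2}S^\top H_tS\big).$$
Condition on $A_t$, and write $y_t=LSM_t^{-1/2}Z$. Gaussian integration by parts gives
$$\mathbb E\operatorname{tr}\big(M_t^{-1/2}S^\top H_tS\big)=L^{-1}\,\mathbb E\langle SZ,\nabla V_{A_t}(y_t)\rangle. \tag{11}$$
For $x\in\Omega$, convexity and $\nabla^2V_{A_t}\preceq A_t$ give
$$\langle x,\nabla V_{A_t}(y_t)\rangle\le V_{A_t}(x)+\langle y_t,\nabla V_{A_t}(y_t)\rangle\le2d+|y_t|_{A_t}^2=2d+L^2|Z|^2 .$$
Since $SZ\in L\|SZ\|_{\Omega'}\,\Omega$, the Cauchy–Schwarz inequality bounds (11) by
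$$\mathbb E\big[\|SZ\|_{\Omega'}(2d+L^2|Z|^2)\big]\le2d+\sqrt3L^2d\le2L^2d .$$
So each step adds at most $L^2d$ in expectation. Initially $\operatorname{tr}M_0=\mathbb E|SZ|^2\le4d$, so $\operatorname{tr}M_0^{1/2}\le2d$. The claim follows.

*Step 2. We cover $\Omega$.* Let $\mathcal V$ be the span of the eigenvectors of $M^{1/2}$ with eigenvalue above $L^7$. By Step 1, $\mathbb E\dim\mathcal V\le d/L^2$. For every $x$,
$$|Sx|_A=|M^{1/2}x|\le|P_{\mathcal V}M^{1/2}x|+L^7|x| .$$

By (A) and (B), the set $S^{-1}\Omega$ is covered by $\exp(Cd\Lambda^2/L^4)$ balls of radius $L^2\sqrt d$. By (9), its image under $P_{\mathcal V}M^{1/2}$ lies in the ball of radius $2\sqrt{d(1+T\kappa)}$ in $\mathcal V$. By the volumetric bound, that ball is covered by $\exp(C\Lambda\dim\mathcal V)$ balls of radius $\sqrt d$.

Combining the two covers partitions $\Omega$ into $\mathcal N$ sets of $A$-diameter at most $3L^9\sqrt d$, where
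$$\mathbb E\log\mathcal N\le Cd\Lambda/L^2 .$$

*Step 3. We move a cell to the origin.* Take the common refinement of the $L$ cyclic shifts of this partition. Some cell has $\nu_V$-measure at least $1/(2\mathcal N^L)$. It lies in a translate $z+\mathcal E$ of the convex, $\sigma$-invariant set
$$\mathcal E=\{y:\ |\sigma^jy|_A\le3L^9\sqrt d\ \text{ for all }j\}.$$
The function $z\mapsto\nu_V(z+\mathcal E)$ is $\sigma$-invariant, and it is log-concave by Prékopa's theorem. By (8), it is largest at $0$. So $\nu_V(\mathcal E)\ge1/(2\mathcal N^L)$.

On $\mathcal E$ we have $W\le V+5d/L$. Hence
$$\log\frac{\mathcal Z(V)}{\mathcal Z(W)}\le\frac{5d}L+\log2+L\log\mathcal N .$$
Take expectations, and use $d/L\ge1/2$. ∎

### 3.5 Returning to the posterior

Condition on $A$, and put
$$\Gamma=\log\frac{\mathcal Z(V_{A/4})}{\mathcal Z(W)}+\frac{3d}L .$$
By Lemmas 6–8, the expectation of $\Gamma$ over $A$ is at most $Cn\Lambda$.

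Work in coordinates orthonormal for $A$. There $W$ is $L^{-19}$-strongly convex, has $2$-Lipschitz gradient, and is minimised at $0$. So $\nu_W$ has second moment at most $L^{19}d$, and (C) gives $\mathrm{KL}(\operatorname{law}Y\|\nu_W)\le3d/L$. Since $V_A\le W$,
$$\mathbb EV_A(Y)-h(Y)\le\Gamma-\log\mathcal Z(V_{A/4}). \tag{12}$$

*Removing the smoothing.* Let $g=\nabla V_A(Y)$, $H=\nabla^2V_A(Y)$ and $Y^\pm=Y\pm g$. Then $Y^-=P\mathbf x_A(Y)$. The eigenvalues of $H$ lie in $[0,\kappa/(1+\kappa)]$. So both maps $Y\mapsto Y^\pm$ are bi-Lipschitz, and
$$h(Y^\pm)=h(Y)+\mathbb E\log\det(I\pm H).$$
Moreover,
$$V_{A/4}(Y^+)\le V(Y^-)+\tfrac18|2g|^2=V_A(Y).$$
Applying (7) to $Y^+$ and $V_{A/4}$, and comparing with (12), gives
$$\mathbb E\log\det(I+H)\le\Gamma .$$
On $[0,\kappa/(1+\kappa)]$ we have $-\log(1-x)\le2x\log(2\kappa)\le4\Lambda\log(1+x)$. Thus $h(Y^-)\ge h(Y)-4\Lambda\Gamma$. Since $V(Y^-)\le V_A(Y)$ and $\mathcal Z(V)\le\mathcal Z(V_{A/4})$, (12) now gives
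$$\mathrm{KL}(\operatorname{law}Y^-\|\,\nu_V)\le5\Lambda\Gamma .$$
This last statement does not depend on the coordinates.

*Lifting.* Return to Euclidean coordinates. The point $\mathbf x_A(Y)$ is the unique minimiser of $\Phi$ on the $n$-dimensional fibre $Y^-+U^\perp$, so it is a function of $Y^-$. Using also $\Phi\in\mathcal F_\kappa$, we get
$$h(\mathbf X)=h(Y^-)+\frac n2\log\frac{2\pi e}\kappa,\qquad \mathbb E\Phi(\mathbf X)\le\mathbb EV(Y^-)+\frac n2,\qquad \mathcal Z(\Phi)\le(2\pi)^{n/2}\mathcal Z(V).$$
By (7), the conditional law of $\mathbf X$ has divergence at most $5\Lambda\Gamma+\frac n2\log\kappa$ from $\nu_\Phi=\nu_\phi^{\otimes L}$. Averaging over $A$ and using convexity of KL,
$$\mathrm{KL}(\operatorname{law}\mathbf X\,\|\,\nu_\phi^{\otimes L})\le Cn\Lambda^2. \tag{13}$$

*The sample.* The divergence from a product measure is at least the sum of the divergences of the marginals. By (13) and convexity,
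$$\mathrm{KL}(\operatorname{law}\hat X\,\|\,\nu_\phi)\le Cn\Lambda^2/L\le\varepsilon n.$$

*The mean.* By (13) and Talagrand's inequality, $\mathbf X$ can be coupled with $\mathbf X^*\sim\nu_\phi^{\otimes L}$ so that $\mathbb E|\mathbf X-\mathbf X^*|^2\le2Cn\Lambda^2$. The average of the components of $\mathbf X^*$ has mean $\int x\,d\nu_\phi$ and total variance at most $n/L$. Therefore
$$\mathbb E\Big|\hat\mu-\int x\,d\nu_\phi\Big|^2\le\frac{4Cn\Lambda^2+2n}L\le\varepsilon n .$$
This proves Theorem 2. ∎
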